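\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs,cite,tikz}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{defn}{\bf Definition}
\newtheorem{eg}{\bf Example}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mP}{\mathscr{P}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tail}{{\mathrm{tail}}}
\newcommand{\head}{{\mathrm{head}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\In}{{\mathrm{In}}}
\newcommand{\Pub}{{\mathrm{Pub}}}

\begin{document}

\title{Required Alphabet Size for Secure Network Coding with Arbitrary Wiretap Sets: Tight Doubly Exponential Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large the alphabet of a secure network code must be when the collection of wiretap sets is arbitrary. The familiar sufficient sizes, which are linear in the number of wiretap sets, apply when every wiretap set has a smaller minimum cut than every sink node. We determine the worst case without this restriction, for linear and non-linear codes alike. Our main result allows every node unlimited private randomness. We construct networks of depth four, with $n$ edges apart from those entering the sink nodes, on which secure codes exist but one secret bit requires $2^{\Omega(n)}$ bits on some edge. More precisely, with $\tau$ sink nodes and $n=O(\log\tau)$, a message set $\mM$ can be transmitted if and only if the alphabet has at least $|\mM|^{\tau}$ elements. This size suffices on every network with $\tau$ sink nodes that admits a secure code. The exponential bound persists under decoding errors and leakage. Thus the exponential lower bound conjectured for secret sharing holds for its generalization to networks. When only the source node is randomized and there is one sink node, we determine for every topology the exact alphabet size that serves all feasible collections of wiretap sets. It is given by a path count that takes one pass over the network to compute.
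\end{abstract}

\begin{IEEEkeywords}
Information-theoretic security, secure network coding, wiretap network, alphabet size, secret sharing, exponential lower bound, secrecy capacity.
\end{IEEEkeywords}

\section{Introduction}

Lower bounds on the cost of {\em information-theoretic security} begin with Shannon \cite{Shannon}, who showed that a perfect cipher needs a key as long as the message. For {\em secret sharing}, due to Blakley \cite{Blakley} and Shamir \cite{Shamir}, the corresponding question has proved much harder. Every monotone family of qualified sets of $n$ participants can be realized \cite{Ito}, but the known general schemes have shares of exponential length; a recent upper bound is $2^{0.496n+o(n)}$ bits for a one-bit secret \cite{Nir}. It is conjectured that a length of $2^{\Omega(n)}$ cannot be avoided (see \cite{Beimel}). This is known for linear and multilinear schemes \cite{Pitassi-Robere, Khazaei}. For arbitrary schemes, Csirmaz \cite{Csirmaz} proved that some share can be forced to have $\Omega(n/\log n)$ times the length of the secret, and that Shannon-type inequalities alone cannot give more than $O(n)$. Williamson \cite{Williamson} recently reached $\Omega(n)$, which is the strongest published general bound that we know of.

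Network coding \cite{ACLY, LYC, KM} lets the intermediate nodes of a network combine the symbols they receive. Cai and Yeung \cite{CY-conf, CY} joined this idea with wiretap channel II \cite{OW} in the model of {\em secure network coding}. A message is multicast over a directed acyclic network, and nothing about it may be learned from any one edge set in a given collection $\mA$ of {\em wiretap sets}. Secret sharing is the case in which each participant is a relay fed by one edge from the source node, and each qualified set of relays feeds a sink node.

The alphabet size of secure network codes has mostly been studied in the following regime. Let $C$ be the smallest minimum cut capacity from the source node to a sink node, let $r$ be the largest minimum cut capacity from the source node to a wiretap set, and suppose that $r<C$. Then the rate $C-r$ is achievable over any finite field larger than both $|\mA|$ and the number of sink nodes \cite{CY}. Feldman \textit{et al.} \cite{Feldman} traded rate for field size. El~Rouayheb \textit{et al.} \cite{Rouayheb} and Silva and Kschischang \cite{SK} obtained bounds that do not depend on the size of the network. Guang and Yeung \cite{GY}, whose work is our starting point, replaced $|\mA|$ by the number of maximal equivalence classes of wiretap sets, and they posed the required alphabet size as an open problem.

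An arbitrary collection of wiretap sets need not satisfy $r<C$, and secure codes often exist when it does not. Much less is known in this generality. The capacity can fall below the cut-set bound \cite{CHK}, and computing it is as hard as multi-source network coding problems \cite{Chan-Grant, HHLK}. It also matters which nodes may use randomness. If only the source node may, then Cai and Hayashi \cite{Cai-Hayashi} showed that on a chain of relays the capacity can lose a constant factor at every hop. Randomness at the relays removes this loss. In fact, with one sink node and randomness everywhere, the binary alphabet suffices whenever a secure code exists \cite{Jain, RRT}. With many sink nodes and randomness everywhere, the strongest lower bounds we know of for sending a single bit are those inherited from secret sharing. They are linear in the number of edges that do not enter a sink node, while the upper bound is exponential. Lehman and Lehman \cite{Lehman} found non-secure networks that need doubly exponential alphabets, but only for attaining one prescribed rate exactly.

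In this paper, we show that the exponential upper bound is the truth. The results and the organization of the paper are as follows.
\begin{itemize}
\item In Section~\ref{sec:prelim}, we state the model and recall when secure codes exist. If one exists, then a message set $\mM$ can be sent over an alphabet of size $|\mM|^{\tau}$, where $\tau$ is the number of sink nodes, by serving each sink node separately.
\item In Section~\ref{sec:all}, we prove our main result, Theorem~\ref{thm:main}: for every $\tau$, the size $|\mM|^{\tau}$ is also necessary on a network of depth four in which only $n=8\lceil\log\tau\rceil+O(1)$ edges do not enter a sink node. Hence the worst-case number of bits per edge for one message bit is $2^{\Theta(n)}$. As in secret sharing, the sink nodes here play the role of qualified sets and are not counted in $n$. The bound covers non-linear codes and unlimited randomness at all nodes, and it is robust to errors and leakage. It also yields an exponential lower bound on the key of the source node, and a single-sink network with $O(n)$ edges in total whose secrecy capacity under link failures is $2^{-\Omega(n)}$.
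\item In Section~\ref{sec:source}, we turn to the model of \cite{CY, GY}, where only the source node is randomized. For an arbitrary single-sink topology, we find the exact alphabet size for every collection of wiretap sets that are complements of paths. This gives the exact worst case for each topology and extends the exponential loss found in \cite{Cai-Hayashi} from chains to all acyclic networks.
\item In Section~\ref{sec:concl}, we summarize and state what remains open. In particular, we do not prove the conjecture for secret sharing itself.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a finite directed acyclic graph, with parallel edges allowed. The {\em source node} $s$ is the only node without incoming edges, so every node can be reached from $s$. The nodes in $T\subseteq V\setminus\{s\}$ are the {\em sink nodes} and have no outgoing edges. An edge $e$ leads from $\tail(e)$ to $\head(e)$, and $\In(v)$ and $\Out(v)$ are the sets of edges entering and leaving a node $v$. An edge is {\em inner} if its head is not a sink node. Paths are directed unless stated otherwise, and we identify a path with its edge set. A {\em wiretap network} $(G,\mA)$ consists of $G$ and a nonempty collection $\mA$ of subsets of $E$. Logarithms are to the base $2$.

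\begin{defn}\label{defn:code}\em
Let the message $M$ be uniform on a finite set $\mM$ with $|\mM|\geq2$. Let each node $v$ have a {\em key} $K_v$, a finite random variable, such that $M$ and all the keys are mutually independent. A {\em code} over a finite alphabet $\mF$ assigns to each edge $e\in\Out(v)$ a symbol $Y_e\in\mF$. It is a function of $(M,K_s)$ if $v=s$, and of $(Y_{\In(v)},K_v)$ otherwise, where $Y_A=(Y_e:e\in A)$. The code is {\em secure} if
\[
H(M|Y_{\In(t)})=0\ \text{ for all } t\in T,\qquad I(M;Y_A)=0\ \text{ for all } A\in\mA.
\]
It is {\em source-keyed} if $K_v$ is constant for every $v\neq s$.
\end{defn}

The {\em rate} of a code is $\log|\mM|/\log|\mF|$. Since $G$ is acyclic, a code that uses the network several times is a code over a product alphabet. We identify $\mM$ with the group $\Z_{|\mM|}$ when convenient.

In a source-keyed code, induction along a topological order gives the following fact:
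\begin{equation}\label{eq:cut}
\text{if every path from $s$ ending with the edge $f$ meets $A$, then $Y_f$ is a function of $Y_A$.}
\end{equation}
We say that $A$ {\em separates} a node $u\neq s$ if it meets every path from $s$ to $u$. The next statement is the network form of the scheme in \cite{Ito}.

\begin{prop}\label{prop:source}\em
A source-keyed secure code on $(G,\mA)$ exists if and only if no wiretap set separates a sink node. In that case, one exists for all $\mM$ and $\mF$ with $|\mF|\geq|\mM|^{|\mA|}$.
\end{prop}
\begin{IEEEproof}
Necessity follows from \eqref{eq:cut}. Conversely, let the source node choose $(M_A:A\in\mA)$ uniformly subject to $\sum_A M_A=M$. Forward $M_A$ on all the paths from $s$ that avoid $A$. Every sink node receives all the $M_A$. The symbols on $A$ depend only on $(M_{A'}:A'\neq A)$, which is independent of $M$.
\end{IEEEproof}

When every node has a key, a weaker condition is enough. For a node $u\neq s$, let $G_u$ be the subgraph formed by all the paths from $s$ to $u$.

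\begin{defn}\em
An edge set $A$ {\em disconnects} $u$ if, after $A$ is deleted from $G_u$ and the directions of the edges are ignored, $s$ and $u$ lie in different components.
\end{defn}

The following lemma is essentially due to Jain \cite{Jain}; see also Renault \textit{et al.} \cite{RRT}. We prove it in Appendix~\ref{app:a} for completeness.

\begin{lemma}\label{lem:flow}\em
Let $u\neq s$ be a node.
\begin{enumerate}
\item There is a code on $G_u$ with $\mF=\mM$ in which $u$ recovers $M$ and, for every $A$ that does not disconnect $u$, the distribution of the symbols on $A$ is the same for all values of $M$.
\item If $A$ disconnects $u$, then every code satisfies $I(M;Y_A)\geq I(M;Y_{\In(u)})$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:all}\em
A secure code on $(G,\mA)$ exists if and only if no wiretap set disconnects a sink node. In that case, one exists for all $\mM$ and $\mF$ with $|\mF|\geq|\mM|^{|T|}$.
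\end{prop}
\begin{IEEEproof}
Necessity is part 2) of Lemma~\ref{lem:flow}. For sufficiency, run the code of part 1) once for each sink node, with independent keys. Given $M$, the observations of the wiretapper in these $|T|$ runs are independent, and none of their distributions depends on $M$.
\end{IEEEproof}

Finally, we record a standard inequality.

\begin{lemma}\label{lem:ineq}\em
For any finite random variables $M$, $U$, $U'$, and $D$,
\[
I(U;U'|D,M)\geq I(M;U,U',D)-I(M;U,D)-I(M;U',D).
\]
\end{lemma}
\begin{IEEEproof}
Expanding $I(U;U',M|D)$ in its two orders shows that the left side minus the right side equals $I(U;U'|D)+I(M;D)$.
\end{IEEEproof}

\section{Required Alphabet Size When Every Node Has a Key}\label{sec:all}

The code in Proposition~\ref{prop:all} makes no use of the fact that all the sink nodes want the same message. In this section, we show that it can nevertheless be optimal, even when the number of sink nodes is exponential in the size of the rest of the network.

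\subsection{The Wiretap Network}

Fix $k\geq1$ and a nonempty set $\mW\subseteq\{0,1\}^k$. The network $G_{k,\mW}$ has the source node $s$, nodes $v_0,v_1,\ldots,v_k$, and nodes $c_{i,j}$ for $1\leq i\leq k$ and $j\in\{0,1\}$. Its inner edges are as follows (see Fig.~\ref{fig:stage}):
\begin{itemize}
\item $x=(s,v_0)$, and $g_i=(s,v_i)$ for $1\leq i\leq k$;
\item $f_{i,j}=(v_{i-1},c_{i,j})$ and $b_{i,j}=(v_i,c_{i,j})$ for all $i$ and $j$;
\item the {\em ports}: an edge $p_{i,j}$ leaving each $c_{i,j}$, an edge $y$ leaving $v_k$, and edges $z_0,z_1,\ldots,z_k$ leaving~$s$.
\end{itemize}
Each port ends in a new node of its own, called its {\em distributor}. For $w\in\mW$, let
\[
Z_w=\{z_0\}\cup\{z_i: w_i=0\},\qquad Q_w=Z_w\cup\{y\}\cup\{p_{i,w_i}:1\leq i\leq k\}.
\]
There is one sink node $t_w$ for each $w\in\mW$. It receives one edge from the distributor of each port in $Q_w$. The network has $8k+3$ inner edges, and every path in it has at most four edges.

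\begin{figure}[!htb]
\centering
\begin{tikzpicture}[->,>=stealth,thick]
\node[draw,circle,minimum size=11mm] (u) at (0,0) {$v_{i-1}$};
\node[draw,circle,minimum size=11mm] (v) at (7,0) {$v_i$};
\node[draw,circle,minimum size=11mm] (c0) at (3.5,1) {$c_{i,0}$};
\node[draw,circle,minimum size=11mm] (c1) at (3.5,-1) {$c_{i,1}$};
\draw (u) -- node[above] {$f_{i,0}$} (c0);
\draw (u) -- node[below] {$f_{i,1}$} (c1);
\draw (v) -- node[above] {$b_{i,0}$} (c0);
\draw (v) -- node[below] {$b_{i,1}$} (c1);
\draw (c0) -- node[right] {$p_{i,0}$} (3.5,2.6);
\draw (c1) -- node[right] {$p_{i,1}$} (3.5,-2.6);
\draw (7,2) -- node[right] {$g_i$} (v);
\end{tikzpicture}
\caption{The $i$th stage of $G_{k,\mW}$. Each sink node reads exactly one of the ports $p_{i,0}$ and $p_{i,1}$.}
\label{fig:stage}
\end{figure}

Let $\Pub$ be the set of all the edges $g_i$ and $p_{i,j}$. These edges are always tapped. The collection $\mA_{k,\mW}$ consists of the $|\mW|+1$ wiretap sets
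\begin{align*}
A_w&=\Pub\cup Z_w\cup\{f_{i,0}: w_i=1\},\qquad w\in\mW,\\
A_*&=\Pub\cup\{y\}\cup\{f_{i,0}:1\leq i\leq k\}.
\end{align*}
Thus $A_w$ contains exactly one edge of each pair $\{z_i,f_{i,0}\}$.

\begin{lemma}\label{lem:feasible}\em
No wiretap set in $\mA_{k,\mW}$ disconnects a sink node of $G_{k,\mW}$.
\end{lemma}
\begin{IEEEproof}
Consider a sink node $t_u$. The path to $t_u$ through $z_0$ avoids $A_*$. Now take $A_w$. If $w_i=1$ and $u_i=0$ for some $i$, then the path to $t_u$ through $z_i$ avoids $A_w$. Otherwise, $u_i=0$ implies $w_i=0$ for every $i$. The edges
\[
x,\ f_{1,u_1},\ b_{1,u_1},\ f_{2,u_2},\ b_{2,u_2},\ \ldots,\ f_{k,u_k},\ b_{k,u_k},\ y,
\]
followed by the edge from the distributor of $y$ to $t_u$, form an undirected path from $s$ to $t_u$. All of them belong to $G_{t_u}$, because $t_u$ reads the ports $p_{i,u_i}$ and $y$. This path contains $f_{i,0}$ only if $u_i=0$, and then $f_{i,0}\notin A_w$. Hence it avoids $A_w$.
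\end{IEEEproof}

\begin{eg}\em
Let $k=1$ and $\mW=\{0,1\}$. The source node draws independent uniform elements $L_0,L_1,L_2$ of $\mM$, and $v_1$ draws $N_0,N_1$ in the same way. Let $g_1$ carry a constant, let the distributors forward their inputs, and put
\begin{gather*}
Y_x=(L_0,L_1),\quad Y_{z_0}=(M+L_0+L_2,\ M+L_1),\quad Y_{z_1}=L_2,\\
Y_{f_{1,j}}=L_j,\quad Y_{b_{1,j}}=N_j,\quad Y_{p_{1,j}}=L_j+N_j,\quad Y_y=(N_0,N_1).
\end{gather*}
The sink node $t_j$ obtains $L_j$ from $p_{1,j}$ and $y$, and then it recovers $M$. This code is secure. It would not be secure with $L_0=L_1$, because $A_1$ contains both $f_{1,0}$ and $z_0$. Nor can $v_0$ protect a single value by splitting it at random between $f_{1,0}$ and $f_{1,1}$, because no sink node hears from both edges.
\end{eg}

\subsection{The Lower Bound}

We now show that the doubling seen in this example is forced at every stage and for every code. Two ingredients come from Csirmaz's argument \cite{Csirmaz}: the use of subsets of a few edges, here the $z_i$, to index many cases, and a gain of $H(M)$ in each case from Lemma~\ref{lem:ineq}. In that argument, every case uses up a participant. Here, the independence of the keys lets $k$ stages supply $2^k$ cases.

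\begin{thm}\label{thm:ineq}\em
Every code on $G_{k,\mW}$, whether secure or not, satisfies
\begin{equation}\label{eq:main}
\min\{H(Y_x),H(K_s)\}\ \geq\ \sum_{w\in\mW}\Big[I(M;Y_{\In(t_w)})-I(M;Y_{A_w})-I(M;Y_{A_*})\Big].
\end{equation}
\end{thm}
\begin{IEEEproof}
Write $\mathbf{Z}=(Y_{z_0},\ldots,Y_{z_k})$ and $\mathbf{G}=(Y_{g_1},\ldots,Y_{g_k})$. Let
\[
U_i=(Y_{f_{i+1,0}},Y_{f_{i+1,1}})\quad\text{for } 0\leq i<k,\qquad U_k=Y_y,
\]
so that $U_i$ is sent by $v_i$. For each binary word $w$ of length at most $k$, we define a tuple $D_w$ of edge symbols. For the empty word, $D_\emptyset=\mathbf{G}$. If $w$ has length $i-1$, then
\[
D_{w0}=(D_w,\ Y_{p_{i,0}}),\qquad D_{w1}=(D_w,\ Y_{f_{i,0}},\ Y_{p_{i,1}}).
\]
For a word $w$ of length $i$, put
\[
J(w)=I(\mathbf{Z};U_i\,|\,D_w,M).
\]

{\em Step 1: The empty word.} The pair $U_0$ is a function of $(Y_x,K_{v_0})$, and $K_{v_0}$ is independent of $(M,\mathbf{G},\mathbf{Z},Y_x)$. Since $Y_x$ is a function of $(M,K_s)$, we obtain
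\begin{equation}\label{eq:root}
J(\emptyset)\leq I(\mathbf{Z};Y_x|\mathbf{G},M)\leq H(Y_x|M)\leq\min\{H(Y_x),H(K_s)\}.
\end{equation}

{\em Step 2: One stage.} Let $w$ have length $i-1$, where $1\leq i\leq k$. We claim that
\begin{equation}\label{eq:step}
J(w)\geq J(w0)+J(w1).
\end{equation}
Write $F_j=Y_{f_{i,j}}$ and $R=(K_{v_i},K_{c_{i,0}},K_{c_{i,1}})$. We use two facts.
\begin{enumerate}
\item $R$ is independent of $(M,\mathbf{Z},D_w,F_0,F_1)$. Indeed, this tuple is a function of $M$ and the keys of $s$, of $v_0,\ldots,v_{i-1}$, and of the nodes $c_{l,j}$ with $l<i$.
\item For $j\in\{0,1\}$, the pair $(Y_{p_{i,j}},U_i)$ is a function of $(F_j,R,D_w)$. Indeed, $U_i$ and $Y_{b_{i,j}}$ are functions of $(Y_{g_i},K_{v_i})$, the symbol $Y_{g_i}$ is part of $D_w$, and $Y_{p_{i,j}}$ is a function of $(F_j,Y_{b_{i,j}},K_{c_{i,j}})$.
\end{enumerate}
By the chain rule,
\[
J(w)=I(\mathbf{Z};F_0|D_w,M)+I(\mathbf{Z};F_1|D_w,F_0,M).
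\]
Applying 1), then 2), and then the chain rule to the first term gives
\begin{align*}
I(\mathbf{Z};F_0|D_w,M)&=I(\mathbf{Z};F_0,R|D_w,M)\\
&\geq I(\mathbf{Z};Y_{p_{i,0}},U_i|D_w,M)\\
&\geq I(\mathbf{Z};U_i|D_w,Y_{p_{i,0}},M)=J(w0).
\end{align*}
The same three steps applied to the second term give
\begin{align*}
I(\mathbf{Z};F_1|D_w,F_0,M)&=I(\mathbf{Z};F_1,R|D_w,F_0,M)\\
&\geq I(\mathbf{Z};Y_{p_{i,1}},U_i|D_w,F_0,M)\\
&\geq I(\mathbf{Z};U_i|D_w,F_0,Y_{p_{i,1}},M)=J(w1).
\end{align*}
This proves \eqref{eq:step}. By induction and the nonnegativity of $J$,
\begin{equation}\label{eq:sum}
J(\emptyset)\geq\sum_{w\in\{0,1\}^k}J(w)\geq\sum_{w\in\mW}J(w).
\end{equation}

{\em Step 3: The words of length $k$.} Let $w\in\mW$. Since $Y_{Z_w}$ is part of $\mathbf{Z}$, Lemma~\ref{lem:ineq} gives
\begin{align*}
J(w)&\geq I(Y_{Z_w};Y_y|D_w,M)\\
&\geq I(M;Y_{Z_w},Y_y,D_w)-I(M;Y_{Z_w},D_w)-I(M;Y_y,D_w).
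\end{align*}
The tuple $(Y_{Z_w},Y_y,D_w)$ contains $Y_{Q_w}$. The input of $t_w$ is a function of $Y_{Q_w}$ and the keys of the distributors, and these keys are independent of $(M,Y_{Q_w})$. So the first term on the right is at least $I(M;Y_{\In(t_w)})$. Moreover, $(Y_{Z_w},D_w)$ is part of $Y_{A_w}$, and $(Y_y,D_w)$ is part of $Y_{A_*}$. Therefore,
\begin{equation}\label{eq:leaf}
J(w)\geq I(M;Y_{\In(t_w)})-I(M;Y_{A_w})-I(M;Y_{A_*}).
\end{equation}
The theorem follows from \eqref{eq:root}, \eqref{eq:sum}, and \eqref{eq:leaf}.
\end{IEEEproof}

We can now state the main result.

\begin{thm}\label{thm:main}\em
Let $k\geq1$, and let $\mW\subseteq\{0,1\}^k$ have $\tau\geq1$ elements. The wiretap network $(G_{k,\mW},\mA_{k,\mW})$, which has $8k+3$ inner edges and $\tau$ sink nodes, admits a secure code with message set $\mM$ and alphabet $\mF$ if and only if
\[
|\mF|\geq|\mM|^{\tau}.
\]
In every secure code on it, $H(K_s)\geq\tau\log|\mM|$. In particular, for $\mW=\{0,1\}^k$ the smallest alphabet of a secure code has exactly $2^{2^k}$ elements.
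\end{thm}
\begin{IEEEproof}
Sufficiency follows from Lemma~\ref{lem:feasible} and Proposition~\ref{prop:all}. For a secure code, each summand in \eqref{eq:main} equals $\log|\mM|$, while $H(Y_x)\leq\log|\mF|$.
\end{IEEEproof}

Each sink node of this network, taken alone, can be served securely at rate $1$ by Lemma~\ref{lem:flow}. Without a wiretapper, the multicast capacity of a network equals the least of its unicast capacities \cite{ACLY}. With a wiretapper, we see that it can be smaller by a factor of $\tau$. The next corollary expresses the result in terms of the number of inner edges.

\begin{cor}\label{cor:n}\em
Let $n\geq11$. Consider all the wiretap networks that have at most $n$ inner edges, have wiretap sets consisting of inner edges, and admit a secure code. Let $q(n)$ be the smallest alphabet size with which all of them can transmit one bit securely. Then
\[
2^{\lfloor(n-3)/8\rfloor}\leq\log q(n)\leq 2^{n+1}.
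\]
\end{cor}
\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:main}. For the upper bound, group the sink nodes according to their sets of in-neighbors. There are at most $n+1$ non-sink nodes, and hence at most $2^{n+1}$ groups. Apply Proposition~\ref{prop:all} to one representative of each group. In the code of Appendix~\ref{app:a}, a representative decodes by adding the symbols that it receives in its own run. Each in-neighbor can send its contribution to this sum to the other members of the group. The edges used for this are in no wiretap set.
\end{IEEEproof}

Since \eqref{eq:main} holds for all codes, relaxing the requirements does not help.

\begin{cor}\label{cor:weak}\em
Suppose that, in a code on $G_{k,\mW}$, every sink node decodes with error probability at most $\epsilon\leq1/2$, and $I(M;Y_A)\leq\delta$ for all $A\in\mA_{k,\mW}$. Then
\[
\log|\mF|\geq|\mW|\big[(1-\epsilon)\log|\mM|-h_2(\epsilon)-2\delta\big],
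\]
where $h_2$ is the binary entropy function.
\end{cor}
\begin{IEEEproof}
Apply Fano's inequality to each $I(M;Y_{\In(t_w)})$ in \eqref{eq:main}.
\end{IEEEproof}

For instance, one bit with $\epsilon=0.01$ and $\delta=0.25$ still requires $\log|\mF|\geq0.4\,|\mW|$. Letting $\epsilon\to0$ and $\delta=o(\log|\mF|)$ shows that the secrecy capacity is $1/|\mW|$ under weak secrecy as well as under perfect secrecy.

The sink nodes can also be exchanged for link failures. A {\em static} code in the sense of \cite{KM} uses the same encoding functions under each pattern of failed edges in a given family, and it must be decodable under all of them.

\begin{cor}\label{cor:static}\em
For every $k\geq1$, there is a wiretap network with one sink node, $11k+5$ edges in total, and a family of failure patterns, on which a static secure code exists if and only if $|\mF|\geq|\mM|^{2^k}$.
\end{cor}
\begin{IEEEproof}
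Take $\mW=\{0,1\}^k$, and replace the sink nodes of $G_{k,\mW}$ by a single one with an edge from each of the $3k+2$ distributors. In the failure pattern $w$, the edges from the distributors of the ports outside $Q_w$ fail. A static secure code gives a secure code on $G_{k,\mW}$, in which each distributor sends the same symbol to all its sink nodes. Conversely, the code of Proposition~\ref{prop:all} gives a static secure code when each distributor forwards its whole input. Now apply Theorem~\ref{thm:main}.
\end{IEEEproof}

\subsection{Relation to Secret Sharing}

The proof of Theorem~\ref{thm:ineq} uses only Shannon-type inequalities. It escapes the linear barrier of \cite{Csirmaz} because it also uses facts 1) and 2) in Step~2, which the shares produced by a single dealer need not satisfy. Another feature of the construction is that some wiretap sets separate a sink node without disconnecting it. The following proposition shows that an exponential bound without this feature would settle the conjecture for secret sharing.

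\begin{prop}\label{prop:ss}\em
Suppose that the wiretap sets of $(G,\mA)$ consist of inner edges, and that none of them separates a sink node. Call a set of non-sink nodes qualified if it contains all the in-neighbors of some sink node. If this access structure has a perfect secret sharing scheme with secret set $\mM$ in which the share of $u$ takes $\mu_u\geq2$ values, then $(G,\mA)$ has a secure code with $|\mF|=\prod_u\mu_u$.
\end{prop}
\begin{IEEEproof}
The source node generates the shares. It keeps its own and sends each of the others to its owner by an independent run of Lemma~\ref{lem:flow}. Each node passes its share to the adjacent sink nodes, all of which can then decode. For $A\in\mA$, let $V_A$ be the set of non-sink nodes that $A$ separates. Every sink node has an in-neighbor outside $V_A$, so $V_A$ is unqualified. If $u\notin V_A$ and $u\neq s$, then $A$ does not disconnect $u$, and the distribution of the symbols on $A$ in the run for $u$ does not depend on the share of $u$. Hence $Y_A$ can be simulated from the shares of $V_A$, which are independent of $M$.
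\end{IEEEproof}

\section{Required Alphabet Size When Only the Source Has a Key}\label{sec:source}

In this section, all codes are source-keyed, as in \cite{CY, GY}, and there is a single sink node $t$. We call $\mA$ {\em feasible} if none of its members separates $t$. The largest sets that can belong to a feasible collection are the complements of the paths from $s$ to $t$. For collections of such sets, we determine the required alphabet size on every topology.

\subsection{Final Segments of Paths}

\begin{defn}\em
Let $\mP$ be a nonempty family of paths from $s$ to $t$. For an edge $e$, let $\sigma_{\mP}(e)$ be the number of distinct paths that begin with $e$ and are final segments of members of $\mP$. Put
\[
\sigma(\mP)=\max_{e\in E}\sigma_{\mP}(e),\qquad \mA_{\mP}=\{E\setminus P:P\in\mP\}.
\]
\end{defn}

\begin{thm}\label{thm:paths}\em
A source-keyed secure code on $(G,\mA_{\mP})$ with message set $\mM$ and alphabet $\mF$ exists if and only if $|\mF|\geq|\mM|^{\sigma(\mP)}$.
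\end{thm}

For the proof, fix an edge $e$. Let $R_e$ be the set of nodes reachable from $\head(e)$, including $\head(e)$ itself, and let $B_e$ be the set of edges other than $e$ whose heads are in $R_e$ and whose tails are not. For a path $D=(d_1,\ldots,d_l)$ with $d_1=e$, define
\[
B(D)=B_e\cup\bigcup_{i=1}^{l-1}\big(\Out(\head(d_i))\setminus\{d_{i+1}\}\big).
\]

\begin{lemma}\label{lem:side}\em
With this notation, the following hold.
\begin{enumerate}
\item Every path from $s$ that ends with an edge of $\In(\head(d_l))\setminus\{d_l\}$ meets $B(D)$.
\item If $D$ is a final segment of a path $P$ from $s$ to $t$, then $B(D)\subseteq E\setminus P$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:b}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:paths}]
For sufficiency, let the source node choose $(M_P:P\in\mP)$ uniformly subject to $\sum_P M_P=M$. For each nonempty final segment $D$ of a member of $\mP$, let $S_D$ be the sum of the $M_P$ over all $P\in\mP$ that end with $D$. An edge $e$ carries the $\sigma_{\mP}(e)$ symbols $S_D$ for which $D$ begins with $e$.

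This is a valid code. If $D$ starts at a node $v\neq s$, then $S_D$ is the sum of the symbols $S_{dD}$ over those $d\in\In(v)$ for which $dD$ is a final segment of a member of $\mP$. The sum of the symbols entering $t$ is $M$. Since $M_P$ occurs only on the edges of $P$, the symbols on $E\setminus P$ depend only on $(M_{P'}:P'\neq P)$, which is independent of $M$.

For necessity, consider any source-keyed code and any edge $e$. For a path $D=(d_1,\ldots,d_l)$ with $d_1=e$, put $v=\head(d_l)$ and
\[
h(D)=H(Y_{d_l}|Y_{B(D)}).
\]
By part 1) of Lemma~\ref{lem:side} and \eqref{eq:cut}, $Y_{\In(v)}$ is a function of $(Y_{d_l},Y_{B(D)})$. The same is then true of $Y_{\Out(v)}$. Hence
\[
h(D)\geq H(Y_{\Out(v)}|Y_{B(D)})\geq\sum_{d\in\Out(v)}H\big(Y_d\,\big|\,Y_{B(D)},Y_{\Out(v)\setminus\{d\}}\big)=\sum_{d\in\Out(v)}h(Dd).
\]
Starting from the path $(e)$ and iterating, we see that $H(Y_e)$ is at least the sum of $h(D)$ over all the paths $D$ from $e$ to $t$. If such a $D$ is a final segment of $P\in\mP$, then the two parts of Lemma~\ref{lem:side} give
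\[
h(D)\geq I(M;Y_{d_l},Y_{B(D)})-I(M;Y_{B(D)})\geq I(M;Y_{\In(t)})-I(M;Y_{E\setminus P}).
\]
In a secure code, the right side equals $\log|\mM|$. Thus $\log|\mF|\geq\sigma_{\mP}(e)\log|\mM|$ for every $e$.
\end{IEEEproof}

As in Corollary~\ref{cor:weak}, this proof also shows that the capacity of source-keyed codes is $1/\sigma(\mP)$ under weak secrecy. We next take the worst case over all collections. Define
\[
\pi(G)=\max_{e\in\Out(s)}\big(\text{the number of paths from $s$ to $t$ that begin with $e$}\big).
\]

\begin{cor}\label{cor:pi}\em
The smallest alphabet size for which every feasible collection on $G$ has a source-keyed secure code with message set $\mM$ is exactly $|\mM|^{\pi(G)}$. One code of this size is secure for all feasible collections at once.
\end{cor}
\begin{IEEEproof}
Let $\mP$ consist of all the paths from $s$ to $t$. Every member of a feasible collection is contained in a member of $\mA_{\mP}$, and $\mA_{\mP}$ is feasible. Since every edge can be reached from $s$, $\sigma_{\mP}(e)$ is the number of all the paths from $e$ to $t$. This number does not increase along a path, so $\sigma(\mP)=\pi(G)$. Now apply Theorem~\ref{thm:paths}.
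\end{IEEEproof}

\begin{eg}\em
Let $G$ be a single edge followed in series by $k$ pairs of parallel edges. If $\mP$ consists of any $N\leq2^k$ paths, then $\sigma(\mP)=N$. So the size $|\mM|^{|\mA|}$ in Proposition~\ref{prop:source} is optimal for every value of $|\mA|$. For $N=2^k$, the resulting capacity $2^{-k}$ is a case of the formula in \cite{Cai-Hayashi}. Already for $k=2$, four wiretap sets can force an alphabet of size $16$. The condition $r<C$ behind the bounds of \cite{CY, GY} is therefore essential.
\end{eg}

\begin{eg}\em
Let $G$ have the nodes $s=u_0,u_1,\ldots,u_m=t$, where $m\geq2$, and an edge $(u_i,u_j)$ for all $i<j$. Then $\pi(G)=2^{m-2}$. Against a wiretapper who sees everything except one unknown path, a source-keyed code needs $2^{m-2}$ bits on some edge for each message bit. By Lemma~\ref{lem:flow}, one bit per edge is enough if every node has a key.
\end{eg}

\subsection{Algorithm}

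The quantity $\pi(G)$ can be computed with $O(|E|)$ additions and comparisons, without listing any wiretap set.
\begin{enumerate}
\item Set $N(t)=1$.
\item Visit the other nodes in reverse topological order, and set $N(v)=\sum_{e\in\Out(v)}N(\head(e))$.
\item Output $\pi(G)=\max_{e\in\Out(s)}N(\head(e))$.
\end{enumerate}
Here $N(v)$ is the number of paths from $v$ to $t$. For a family $\mP$ given as a list, we store the reversed paths in a prefix tree. Then $\sigma_{\mP}(e)$ is the number of branches of the tree labeled by $e$.

We can also find the worst case for a given number of edges. The number of paths that begin with a given edge is at most the product of the nonzero out-degrees of the nodes other than $s$. These out-degrees add up to at most $|E|-1$, and $d\leq3^{d/3}$ for every positive integer $d$. Hence $\pi(G)\leq3^{(|E|-1)/3}$. Equality holds for a single edge followed in series by triples of parallel edges.

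\section{Conclusions}\label{sec:concl}

We have determined the worst-case alphabet size for the existence of secure network codes with arbitrary wiretap sets. It is exactly $|\mM|^{|T|}$ as a function of the number of sink nodes when every node has a key, and exactly $|\mM|^{|\mA|}$ as a function of the number of wiretap sets when only the source node has one. Both values are attained with a logarithmic number of inner edges, so the required alphabet size is doubly exponential in that number. Non-linear coding, long blocks, and weak secrecy do not remove the exponential loss in rate.

Three questions are left open. First, our lower bound does not apply to secret sharing itself; Proposition~\ref{prop:ss} describes a class of networks on which an exponential bound would settle that problem. Second, Corollary~\ref{cor:n} determines $\log\log q(n)$ only up to a factor of about $8$. Third, we have not determined the smallest alphabet that achieves the rate $C-r$ when $r<C$.

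\appendices

\section{Proof of Lemma~\ref{lem:flow}}\label{app:a}

Every edge of $G$ that enters a node of $G_u$ belongs to $G_u$. Also, every node $v\neq u$ of $G_u$ has $\deg(v)\geq1$ outgoing edges in $G_u$, and $u$ has none.

1) Call an assignment of elements of $\mM=\Z_{|\mM|}$ to the edges of $G_u$ a {\em flow of value $m$} if the symbols leaving $s$ add up to $m$, and at each node other than $s$ and $u$ the incoming and outgoing sums agree. The symbols entering $u$ then add up to $m$.

In topological order, let each node $v\neq u$ choose its outgoing symbols uniformly subject to these conditions with $m=M$. Given $M=m$, every flow of value $m$ is produced with the same probability $\prod_{v\neq u}|\mM|^{1-\deg(v)}$. If $A$ does not disconnect $u$, then $G_u$ contains an undirected path from $s$ to $u$ that avoids $A$. Add $m'-m$ on the edges that this path traverses forward, and subtract it on those traversed backward. This is a bijection from the flows of value $m$ to the flows of value $m'$, and it does not change the symbols on $A$. So their distribution is the same for $m$ and $m'$.

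2) Let $S$ be the set of nodes in the component of $s$ after $A$ is deleted from $G_u$, and let $\bar S$ consist of the other nodes of $G_u$. Then $u\in\bar S$, and the set $D$ of the edges of $G_u$ between $S$ and $\bar S$, in either direction, is contained in $A$. Let $\xi$ consist of $M$ and the keys of the nodes in $S$, and let $\eta$ consist of the keys of the nodes in $\bar S$.

Fix a value $a$ of $Y_D$. By induction along a topological order, $Y_D=a$ holds if and only if each of the two sides, when fed the symbols that $a$ prescribes on the edges of $D$ entering it, produces the symbols that $a$ prescribes on the edges of $D$ leaving it. This is the conjunction of a condition on $\xi$ and a condition on $\eta$. Hence $\xi$ and $\eta$ remain independent given $Y_D$. Since $Y_{\In(u)}$ is a function of $(\eta,Y_D)$, we have $I(M;Y_{\In(u)}|Y_D)=0$. It follows that $I(M;Y_{\In(u)})\leq I(M;Y_D)\leq I(M;Y_A)$.

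\section{Proof of Lemma~\ref{lem:side}}\label{app:b}

1) Let $P'$ be a path from $s$ whose last edge $f\neq d_l$ enters $\head(d_l)$. Suppose first that $P'$ meets $D$, and let $d_i$ be the last edge of $P'$ that lies in $D$. We have $i<l$, since otherwise $P'$ would enter $\head(d_l)$ twice. So $d_i\neq f$, and $d_i$ is followed in $P'$ by an edge that leaves $\head(d_i)$ and differs from $d_{i+1}$. That edge is in $B(D)$.

Suppose next that $P'$ does not meet $D$. It starts outside $R_e$ and ends inside $R_e$, so it contains an edge entering $R_e$. This edge is not $e$, and hence it is in $B_e$.

2) By acyclicity, the nodes of $P$ up to $\tail(e)$ lie outside $R_e$, and all the later nodes lie inside. Thus $e$ is the only edge of $P$ that enters $R_e$, and $P$ avoids $B_e$. For $i<l$, the only edge of $P$ that leaves $\head(d_i)$ is $d_{i+1}$. Hence $P$ avoids $B(D)$.

\end{document}
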